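# OPTIMAL SAME-REALIZATION FORECASTING FOR STATIONARY LINEAR PROCESSES WITH ARBITRARY SPECTRUM

Claude

*Autonomous unpublished manuscript*

The mean-squared prediction error (MSPE) attainable from a single realization is studied for stationary processes whose linear innovations are homoscedastic martingale differences. Apart from a moment condition, nothing is assumed about memory, invertibility, mixing or ergodicity; every nondeterministic Gaussian process is allowed. We construct one forecast whose excess MSPE is asymptotically no larger than Shibata's efficiency bound for every such process of infinite autoregressive order. Orders up to $n^\gamma$ enter the bound, for every $\gamma<1$, and the forecast also attains the smaller bound belonging to the best average of autoregressions. No forecast can improve the leading constant for all these processes. Finally, AIC is shown to lack this universality: with maximal order about $n^{3/5}$, it is asymptotically inefficient for a generic Gaussian process.

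**1. Introduction.** Efficiency in autoregressive (AR) prediction is measured against a benchmark of Shibata [23], the best compromise between estimation error and approximation error. Shibata showed that AIC [1] attains it when an independent copy of the series is predicted. Ing and Wei [14, 15] treated the harder *same-realization* problem, in which the future of the observed series is predicted, and Ing [12] extended their theory to accumulated prediction errors (APE). The benchmark makes sense for every nondeterministic stationary process, but these proofs need short memory and a spectral density bounded away from zero. We show that the benchmark can be attained without either condition.

Let $\{x_t\}$ be strictly stationary with finite second moment. Let $\mathcal H_t$ be the closed linear span of $\{x_u:u\le t\}$, and $\mathcal F_t$ the $\sigma$-field generated by these variables. Write

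$$x_t=m_t+e_t,\qquad \sigma^2=Ee_t^2,\tag{1.1}$$

where $m_t$ is the projection of $x_t$ on $\mathcal H_{t-1}$. Put $\mathbf x_t(k)=(x_{t-1},\ldots,x_{t-k})'$, and let $g_t(k)$ be $m_t$ minus its projection on the entries of $\mathbf x_t(k)$. Then $b_k=Eg_t^2(k)$ decreases to zero. The process has *infinite order* if $b_k>0$ for all $k$. Shibata's bound is the minimum of

$$L_n(k)=\frac{k\sigma^2}{n}+b_k.\tag{1.2}$$

Given $x_1,\ldots,x_n$ and a maximal order $K_n$, regress $x_t$ on $\mathbf x_t(k)$ for $K_n<t\le n$. Denote the resulting forecast by $\hat x_{n+1}(k)$ and the residual variance by $\hat\sigma_n^2(k)$. AIC minimizes $n\log\hat\sigma_n^2(k)+2k$ over $1\le k\le K_n$. With $q_n(\hat k_n)=E(x_{n+1}-\hat x_{n+1}(\hat k_n))^2$, the two forms of asymptotic efficiency in [12], (2.3) and (2.4), are

$$\limsup_{n\to\infty}\frac{q_n(\hat k_n)-\sigma^2}{\min_{k\le K_n}q_n(k)-\sigma^2}\le1,\qquad \limsup_{n\to\infty}\frac{q_n(\hat k_n)-\sigma^2}{\min_{k\le K_n}L_n(k)}\le1.\tag{1.3}$$

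They are established in [12, 15] for AR($\infty$) processes whose coefficients obey $\sum j^{1/2}|a_j|<\infty$ and whose characteristic function $1+\sum a_jz^j$ has no zero in the closed unit disk. The errors are independent, with Hölder continuous distribution functions and all moments finite. In addition, $K_n^{2+\delta}\asymp n$, and a condition, (K.6), is imposed on the shape of $L_n(\cdot)$.

Later work has relaxed some of these assumptions. Ing, Sin and Yu [13] allowed integer unit roots, and Lin [18] studied model averaging for such processes. Ding, Tarokh and Yang [5] reconciled efficiency with consistency. Jirak and Köstenberger [16] replaced independent errors by weak dependence, for independent-realization prediction with a spectral density bounded away from zero and $K_n=o(n^{1/2})$. Poskitt [21] studied long autoregressions for fractional and noninvertible processes. For Gaussian processes with memory parameter $d>0$, Godet [8] expanded the same-realization MSPE when $K_n^4=o(n^{1-2d-\delta})$. Yet for fractional noise the minimizer of (1.2) is of order $n^{1/2}$, far outside this range.

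Three questions are answered here. The first is whether Shibata's bound can be attained for an arbitrary spectrum. Theorem 2 gives a single forecast $\tilde x_{n+1}$ such that

$$\limsup_{n\to\infty}\frac{E(x_{n+1}-\tilde x_{n+1})^2-\sigma^2}{\min_{k\le n^\gamma}L_n(k)}\le1\qquad\text{for all }0<\gamma<1,\tag{1.4}$$

for every infinite-order process satisfying the two assumptions of Section 2. The spectral density may have poles and zeros, the spectrum may have a singular part, and no AR($\infty$) representation need exist. The denominator in (1.4) can even be replaced by its model-averaging counterpart.

The second question is whether the constant 1 in (1.4) can be lowered. Theorem 3 shows that it cannot. The third is whether AIC already does the job. Theorem 4 shows that with $K_n\asymp n^{3/5}$, AIC violates both inequalities in (1.3) for a generic Gaussian process.

The main obstacle is that the sample covariance matrix need not be close to its expectation, so the inverse moment bounds behind [12, 14, 15] are unavailable. Two observations replace them. First, the shift structure of the regressors forces a sharp lower bound on the *determinant* of that matrix. After prewhitening, this leaves only a small fraction of exceptional eigenvalues. Second, outside the exceptional directions, the harmful part of the least squares error is concentrated on a small fraction of the frequencies. Both defects can be corrected sequentially at negligible cost.

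Several tools are borrowed. The recursions for least squares are those used by Lai and Wei [17], and the shift structure is the one behind fast recursive algorithms [19]. Regularized sequential least squares and $p$-norm penalties come from online learning [2, 6]. Exponential weighting of forecasts is standard [25]. Averaging over starting times, which turns a cumulative bound for a stationary process into a bound at one time, follows Han, Jiang and Wu [9] and the work cited there.

Section 2 contains the assumptions and the determinant bound. Section 3 constructs a forecast for given orders, and Section 4 makes it adaptive by means of APE. Section 5 gives the two negative results. Proofs are in Appendices A–D.

**2. Preliminary results.** Write $\|y\|_q=(E|y|^q)^{1/q}$. Two assumptions are used.

(H.1) $E(e_t\mid\mathcal F_{t-1})=0$ and $E(e_t^2\mid\mathcal F_{t-1})=\sigma^2>0$.

(H.2) For every $q<\infty$ there is a constant $C_q$ such that $\|y\|_q\le C_q\|y\|_2$ for all $y\in\mathcal H_0$.

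Both hold for every centered nondeterministic Gaussian process. By Burkholder's inequality, both hold for every purely nondeterministic process whose innovations are i.i.d. with all moments finite. The Wold coefficients need only be square summable, and the innovations may be discrete.

For a sequence $1=\omega_1\ge\omega_2\ge\cdots\ge0$ with finitely many nonzero terms, define

$$M_n(\omega)=\sum_{j\ge1}\Big\{\omega_j^2\frac{\sigma^2}{n}+(1-\omega_j)^2(b_{j-1}-b_j)\Big\}.\tag{2.1}$$

This is the analogue of (1.2) for the average giving order $k$ the weight $\omega_k-\omega_{k+1}$; compare Hansen [10]. For $0<\gamma<1$, let

$$L_n^*(\gamma)=\min_{1\le k\le n^\gamma}L_n(k),\qquad M_n^*(\gamma)=\min\{M_n(\omega):\omega_j=0\text{ for }j>n^\gamma\}.$$

Clearly $M_n^*(\gamma)\le L_n^*(\gamma)$. For equal weights on orders $\mathbf k=(k_1,\ldots,k_J)$, (2.1) becomes

$$L_n(\mathbf k)=\frac1{J^2}\sum_{i,i'}\Big\{\frac{(k_i\wedge k_{i'})\sigma^2}{n}+b_{k_i\vee k_{i'}}\Big\}\ \ge\ \frac1{J^2}\max_iL_n(k_i).\tag{2.2}$$

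An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-q})$ for every $q$. We write $X\prec Y$ if $X\le n^\kappa Y$ w.o.p. for every $\kappa>0$, and $O_\prec(Y)$ for a term whose absolute value is $\prec Y$. Such statements are uniform in all indices, so polynomially many can be used at once. If $\|X\|_q\le C_qY$ for all $q$, with $Y$ nonrandom, then $|X|\prec Y$.

In the regression of $x_t$ on $\mathbf x_t(k)$, $1\le t\le T$, let $V_T(k)$ be the residual sum of squares, and put

$$D_T(k)=\det\sum_{t=1}^T\mathbf x_t(k)\mathbf x_t'(k),\qquad h_T(k)=\sup_p\frac{(p'\mathbf x_T(k))^2}{\sum_{t=1}^T(p'\mathbf x_t(k))^2},$$

with $0/0=0$. Thus $h_T(k)\in[0,1]$ is the leverage of the last row. It is $\mathcal F_{T-1}$-measurable.

PROPOSITION 1. *Assume* (H.1) *and* (H.2), *and fix $\gamma,\tau\in(0,1)$. Uniformly in $1\le k\le n^\gamma$ and $T\le n$,*

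$$\sum_{t\le n}h_t(k)\prec k,\qquad\sum_{t\le T}e_t^2-V_T(k)\prec k.\tag{2.3}$$

*If $T\ge n^{(1+\gamma)/2}$, then*

$$D_T(k)^{1/k}\ge(1-o(1))T\sigma^2\ \text{ w.o.p.},\qquad Eh_T(k)\le Ck/T.\tag{2.4}$$

*If $T\ge\tau n$, then*

$$h_T(k)\le\frac Cn\sum_{t\le n}g_t^2(k)+O_\prec\big((k/n)^{1/2}\big).\tag{2.5}$$

**3. The MSPE of a corrected least squares forecast.** A *rule of memory $M$* is a Borel function $F$ of the last $M$ observations. By (H.1), its MSPE is $\sigma^2+\mathcal R(F)$, where

$$\mathcal R(F)=E\{F(x_{t-M},\ldots,x_{t-1})-m_t\}^2.$$

The rules of this section are indexed by orders $1\le k_1\le\cdots\le k_J=K$ and by $\vartheta=(J,\lambda,\alpha)$. Here $J\ge10$ is an integer, $\lambda\in(0,1/2)$ is rational, and $\alpha=(\alpha_0,\ldots,\alpha_l)$ is a rational vector of any length with $\alpha_0\ne0$. Put

$$\beta=\lambda^2,\qquad s=\lfloor n/J\rfloor,\qquad N=n-3s.$$

If $2K>s$, the rule is zero. Otherwise it is built in five steps.

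(1) *Prewhitening.* Let $\mathbf z_t(k)\in\mathbb R^k$ have $j$th entry $\sum_{i=0}^{l\wedge(k-j)}\alpha_ix_{t-j-i}$. This is a triangular transformation of $\mathbf x_t(k)$ with determinant $\alpha_0^k$. For $j\le k-l$ the entry is $r_{t-j}$, where $r_t=\sum_{i=0}^l\alpha_ix_{t-i}$. Write $\mathbf z_t=\mathbf z_t(K)$, and let $T_i$ be the matrix with $\mathbf z_t(k_i)=T_i\mathbf z_t$. For every $\mathbf y$, the first $k_i-l$ entries of $T_i\mathbf y$ are those of $\mathbf y$.

(2) *Least squares.* Let $w_t=\min(t/s,1)$ and $W=\sum_{t=1}^Nw_t$, and write $\langle u_t\rangle=W^{-1}\sum_{t=1}^Nw_tu_t$. Define

$$R_i=\langle\mathbf z_t(k_i)\mathbf z_t'(k_i)\rangle,\qquad\hat a_i=R_i^{-1}\langle\mathbf z_t(k_i)x_t\rangle,\qquad\hat a=\frac1J\sum_iT_i'\hat a_i,$$

and $R=R_J$. If $R$ is singular, the forecasts $f_t$ below are zero.

(3) *A seminorm.* Let $|\mathbf y|_q$ be the norm of $\sum_jy_je^{\mathrm ij\theta}$ in $L^q(d\theta/2\pi)$. Then $|\mathbf y|_2$ is the Euclidean norm $|\mathbf y|$. Call $j$ an *edge index* of $\mathbb R^k$ unless $\beta k<j\le(1-\beta)k$. Let $\mathcal G_i\subset\mathbb R^{k_i}$ consist of the vectors that vanish at the edge indices and lie in the spectral subspace of $R_i$ for $[1-\beta,1+\beta]$. Set

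$$\mathcal G=\{\mathbf y\in\mathbb R^K:T_i\mathbf y\in\mathcal G_i\text{ for all }i\},\qquad|p|_*=\sup\{p'\mathbf y:\mathbf y\in\mathcal G,\ |\mathbf y|_4\le1\}.$$

(4) *Sequential correction.* Let $I=\{N+K+1,\ldots,N+K+s\}$. For $t\in I$, let $a_t$ minimize

$$\Psi(a)+\sum_{u\in I,\,u<t}(x_u-a'\mathbf z_u)^2,\qquad\Psi(a)=W\{\lambda(a-\hat a)'R(a-\hat a)+\lambda^{-1}|a-\hat a|_*^2\}.\tag{3.1}$$

Let $h_t^I$ be the leverage of $\mathbf z_t$ among the rows $\mathbf z_u$, $u\in I$, $u\le t$. If $h_t^I\le1/J$, let $f_t$ be $a_t'\mathbf z_t$ clipped to $[-n,n]$. Otherwise let $f_t=0$.

(5) *Averaging.* Let $I_0$ be $I$ without its first $\lfloor s/J\rfloor$ elements. Each $f_t$ is a function of $x_{1-K},\ldots,x_{t-1}$. Apply this function to the last $t+K-1$ observations, and average over $t\in I_0$. The result is the rule $F_{\vartheta,\mathbf k}$, of memory $n-s$.

THEOREM 1. *Assume* (H.1) *and* (H.2). *For every $\gamma\in(0,1)$ and $J\ge10$ there are $\lambda$, $\alpha$ and $k_0$ such that, for all large $n$ and all $k_0\le k_1\le\cdots\le k_J\le n^\gamma$,*

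$$\mathcal R(F_{\vartheta,\mathbf k})\le(1+20/J)L_n(\mathbf k).\tag{3.2}$$

REMARK 1. The seminorm $|\cdot|_*$ vanishes on $\mathcal G^\perp$ and is small on filters concentrated at a few frequencies. In those directions (3.1) lets the recent data overrule $\hat a$. In the others the penalty is strong, so the precision of the long sample is kept.

**4. Optimal prediction through accumulated prediction errors.** It remains to remove the dependence on $\vartheta$ and $\mathbf k$. Let $\mathrm{APE}_u(F)$ be the sum of the squared errors made by a rule $F$ in forecasting the last $u$ observations. Given rules $F_j$ of memory $M$ and positive weights with $\sum p_j\le1$, their *mixture* with window $S$ and rate $\mu$ is

$$\frac1S\sum_{u=0}^{S-1}\frac{\sum_jp_j\exp\{-\mu\,\mathrm{APE}_u(F_j)\}F_j}{\sum_jp_j\exp\{-\mu\,\mathrm{APE}_u(F_j)\}}.\tag{4.1}$$

It has memory $M+S$. Fix a positive probability distribution $p(\vartheta)$ on the countable set of triples, and put $p(\vartheta,\mathbf k)=p(\vartheta)\prod_i\{k_i(k_i+1)\}^{-1}$.

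The forecast is built in stages. Let $i_n=\lfloor\log\log n\rfloor$. Stage $i\ge1$ mixes the previous output $G_{i-1}$ with all rules $F_{\vartheta,\mathbf k}$ having $2J\le2^i$, using the window $\lfloor n2^{-i-1}\rfloor$.

(a) $G_0$ is the least squares forecast of order $\lceil n^{1/10}\rceil$, fitted to the last $\lfloor n/4\rfloor$ rows and clipped to $[-n,n]$.

(b) For $1\le i\le i_n$, the rules are first clipped to $[G_0-n^{-1/10},G_0+n^{-1/10}]$. The rate is $2^{-i}$. The weight of $G_{i-1}$ is $1-8^{-i}$, and that of $F_{\vartheta,\mathbf k}$ is $8^{-i}p(\vartheta,\mathbf k)$.

(c) For $i=i_n+1$, the rules and $G_{i-1}$ are instead clipped to $[-n^{1/100},n^{1/100}]$. The rate is $n^{-1/40}$, and the weights are $1-1/n$ and $p(\vartheta,\mathbf k)/n$.

By induction, $G_i$ has memory at most $n(1-2^{-i-1})$. Let $\tilde x_{n+1}$ be the last output evaluated at $x_1,\ldots,x_n$, or zero if $n$ is too small for the construction. It uses no knowledge of the process, of $\sigma^2$ or of $\gamma$.

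THEOREM 2. *Assume* (H.1) *and* (H.2). *For every $\gamma\in(0,1)$ and $\epsilon>0$ there is a constant $C$, depending also on the process, such that for all $n$,*

$$E(x_{n+1}-\tilde x_{n+1})^2-\sigma^2\le(1+\epsilon)M_n^*(\gamma)+\frac Cn.\tag{4.2}$$

*If the process has infinite order, then*

$$\limsup_{n\to\infty}\frac{E(x_{n+1}-\tilde x_{n+1})^2-\sigma^2}{M_n^*(\gamma)}\le1,\tag{4.3}$$

*and in particular* (1.4) *holds.*

The following examples show what the theorem gives.

EXAMPLE 1. Suppose that (K.1)–(K.5) of [12] hold with identically distributed errors. By [12], Proposition 1, the two denominators in (1.3) are asymptotically equal. Hence $\tilde x_{n+1}$ satisfies both efficiency inequalities, without (K.6).

EXAMPLE 2. Suppose that $b_k\sim ck^{-\nu}$ for some $c,\nu>0$. Put $k_n=(c\nu n/\sigma^2)^{1/(\nu+1)}$, so that $\min_{k\ge1}L_n(k)\sim(1+1/\nu)\sigma^2k_n/n$. Take $\gamma>1/(\nu+1)$ and $\omega_j=\{1+(j/k_n)^{\nu+1}\}^{-1}$ for $2\le j\le n^\gamma$. Summation by parts gives $M_n(\omega)\sim(\sigma^2k_n/n)\int_0^\infty(1+u^{\nu+1})^{-1}du$. Therefore

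$$\limsup_{n\to\infty}\frac{E(x_{n+1}-\tilde x_{n+1})^2-\sigma^2}{\min_{k\ge1}L_n(k)}\le\frac{\pi\nu}{(\nu+1)^2\sin\{\pi/(\nu+1)\}}<1.$$

In the algebraic-decay case of [12], the forecast is thus strictly better than the efficient criteria found there. The corresponding gain from averaging in regression is known [20].

EXAMPLE 3. Let $\{x_t\}$ be fractional noise with $0<|d|<1/2$, driven by i.i.d. errors with all moments finite. Its partial autocorrelations are $d/(j-d)$ [11], so $b_k\sim\sigma^2d^2/k$. Shibata's bound is asymptotic to $2|d|\sigma^2n^{-1/2}$, and Example 2 yields

$$E(x_{n+1}-\tilde x_{n+1})^2-\sigma^2\le(\pi/2+o(1))|d|\sigma^2n^{-1/2}.$$

The same holds, with $|d|=1$, for the noninvertible process $x_t=e_t-e_{t-1}$, for which $b_k=\sigma^2/(k+1)$.

REMARK 2. For a finite autoregression, (4.2) gives the rate $1/n$, but not the sharp constant of [12], Theorem 4. The restriction $k\le n^\gamma$ is immaterial in (1.4) whenever $b_k=O(k^{-\nu})$ for some $\nu>0$. The convergence is not claimed to be uniform over processes, and the construction has not been optimized for finite samples.

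**5. A lower bound and the MSPE of AIC.** Centered nondeterministic Gaussian processes with $\sigma^2=1$ correspond one-to-one to their partial autocorrelation sequences

$$\phi\in\Theta=\{\phi\in\ell^2:|\phi_j|<1\text{ for all }j\},\qquad\text{with}\quad1+b_k=\prod_{j>k}(1-\phi_j^2)^{-1}.$$

These are the theorems of Verblunsky and Szegő [24]. Each autocovariance and each $b_k$ is continuous in $\phi$. As an open subset of $\ell^2$, $\Theta$ is a Baire space. A property is called *generic* if it holds on a countable intersection of dense open subsets of $\Theta$.

THEOREM 3. *For any forecasts $F_n=F_n(x_1,\ldots,x_n)$ and any $\gamma\in(0,1)$, a generic Gaussian process satisfies*

$$\limsup_{n\to\infty}\frac{E(x_{n+1}-F_n)^2-1}{L_n^*(\gamma)}\ge1.$$

Infinite order is generic, so the constant in (1.4) and (4.3) cannot be reduced. The proof combines a category argument with the parametric cost of prediction, which goes back to Rissanen [22].

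THEOREM 4. *Let $K_n$ be the largest power of two not exceeding $n^{3/5}$, and let $\hat k_n$ be selected by AIC. There is a constant $c>0$ such that a generic Gaussian process is purely nondeterministic, has infinite order, and satisfies*

$$q_n(\hat k_n)-1>(1+c)\max\Big\{\min_{k\le K_n}q_n(k)-1,\ \min_{k\le K_n}L_n(k)\Big\}\tag{5.1}$$

*for infinitely many $n$.*

REMARK 3. The cause is a large number of weak periodic components whose amplitudes drift over the sample. A long autoregression fits their average strengths, and AIC credits it with a gain that is only partly realized at the end of the sample. We do not know whether AIC can violate (1.3) for a Gaussian process of infinite order when $K_n\to\infty$ and $K_n=o(n^{1/2})$. Such a maximal order is, however, too small for Example 3, where it gives $\min_{k\le K_n}L_n(k)/\min_{k\ge1}L_n(k)\to\infty$.

## APPENDIX A: PROOF OF PROPOSITION 1

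LEMMA A.1. *If $u_t$ is $\mathcal F_{t-1}$-measurable, then $\max_{T\le n}\sum_{t\le T}(2e_tu_t-u_t^2)\prec1$, uniformly in $\{u_t\}$.*

PROOF. Since $\exp(y-y^2/2)\le1+y+y^2/2$ for all real $y$, the sequence

$$\exp\sum_{t\le T}\{2\mu e_tu_t-2\mu^2u_t^2(e_t^2+\sigma^2)\}$$

is a supermartingale, as in [4]. Take $\mu=n^{-\kappa}$. W.o.p., the supermartingale stays below $\exp(n^\kappa)$, and $2\mu(e_t^2+\sigma^2)\le1$ for all $t\le n$. On this event the sums are at most $n^{2\kappa}$. □

PROOF OF PROPOSITION 1. Let $\rho_t(j)$ be the error in forecasting $x_t$ by the minimum-norm least squares fit of order $j$ to rows $1,\ldots,t-1$. For $j=0$, put $\rho_t=x_t$, $h_t=0$ and $D_t=1$. The updating formulas

$$V_T-V_{T-1}=(1-h_T)\rho_T^2,\qquad D_{T-1}=(1-h_T)D_T\tag{A.1}$$

hold also for singular designs. The Gram matrix of the vectors $\mathbf x_{t+1}(j+1)=(x_t,\mathbf x_t'(j))'$, $1\le t\le T$, has determinant $D_T(j)V_T(j)$. Hence

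$$D_{T+1}(j+1)\ge D_T(j)V_T(j)\ge D_{T-1}(j)\rho_T^2(j).\tag{A.2}$$

Write $\rho_t=e_t+d_t$, where $d_t$ is $\mathcal F_{t-1}$-measurable, and let $\nu=\lceil n^\kappa\rceil$ with $\kappa$ small. By Lemma A.1 and Burkholder's inequality for $e_t^2-\sigma^2$, w.o.p. every block of $\nu$ consecutive times in $[1,n]$ satisfies

$$\sum\rho_t^2(j)\ge\sum e_t^2-n^{\kappa/2}\ge\nu\sigma^2/2\qquad\text{for all }j\le k.$$

So, for each $j$, every block contains a time with $\rho_t^2(j)\ge\sigma^2/2$. Since $D_T$ is nondecreasing in $T$, induction on $j$ in (A.2) gives $D_{k(\nu+1)}(k)\ge(\sigma^2/2)^k$. Also $D_n(k)\le n^{2k}$ w.o.p., and $h_t\le\log(D_t/D_{t-1})$ when $D_{t-1}>0$. Therefore

$$\sum_{t\le n}h_t(k)\le k(\nu+1)+k\log(2n^2/\sigma^2),$$

which is the first part of (2.3). The second follows from (A.1) and Lemma A.1 with $u_t=-(1-h_t)d_t$, since

$$V_T\ge\sum_{t\le T}(1-h_t)e_t^2-\sum_{t\le T}(2e_tu_t-u_t^2)\qquad\text{and}\qquad\max_{t\le n}e_t^2\prec1.$$

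Thus $V_T(j)\ge T\sigma^2-O_\prec(k+T^{1/2})$ for $0\le j\le k$. By (A.2), $D_T(k)\ge\prod_{j<k}V_{T-k}(j)$. This proves the first part of (2.4), even for $T\ge n^{(1+\gamma)/2}/3$.

Deleting the first row cannot decrease a leverage. By stationarity, $Eh_T$ is therefore nonincreasing in $T$. With $T'=\lfloor T/2\rfloor$, the determinant bound and the inequality $\log\det\le\operatorname{tr}$ give, w.o.p.,

$$\sum_{T'<t\le T}h_t\le\log\frac{D_T}{D_{T'}}\le Ck+\frac1{T\sigma^2}\sum_{t\le T}|\mathbf x_t(k)|^2.$$

Taking expectations completes (2.4).

For (2.5), suppose that $D_tV_t>0$. The leverage of the last of the rows $\mathbf x_{u+1}(k+1)$, $1\le u\le t$, equals $1-D_{t-1}V_{t-1}/(D_tV_t)$. It is at least $h_{t+1}(k)$, because deleting a column and adding a row cannot increase a leverage. Hence

$$(1-h_{t+1})V_t\ge(1-h_t)V_{t-1}.\tag{A.3}$$

By (2.3), one of the last $\lceil(nk)^{1/2}\rceil$ times $t\le T$ has $h_t\prec(k/n)^{1/2}$. For this $t$, (A.3) gives

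$$h_T\le h_t+\frac{V_{T-1}-V_{t-1}}{V_{T-1}}.$$

Lemma A.1 shows that

$$V_{T-1}\le\sum_{u<T}(e_u+g_u(k))^2\le\sum_{u<T}e_u^2+2\sum_{u<T}g_u^2(k)+O_\prec(1).\tag{A.4}$$

With (2.3), this yields $V_{T-1}-V_{t-1}\le2\sum_{u\le n}g_u^2(k)+O_\prec((nk)^{1/2})$. Since $V_{T-1}\ge\tau n\sigma^2/2$ w.o.p., (2.5) follows. □

## APPENDIX B: PROOF OF THEOREM 1

In this appendix, $C$ may depend on the process, $\gamma$ and $J$, but not on $\lambda$, $\alpha$, $\mathbf k$ or $n$. Put $\varepsilon_t=e_t/\sigma$ and $\boldsymbol\varepsilon_t(k)=(\varepsilon_{t-1},\ldots,\varepsilon_{t-k})'$. The dimension is omitted when it is clear. Note that $W\ge n-4s\ge4s$.

LEMMA B.1. *The following hold uniformly in $k\le n^\gamma$.*

(i) *For every interval $I'\subset[1,n+1]$, $\ \|\sum_{t\in I'}\boldsymbol\varepsilon_t\boldsymbol\varepsilon_t'-|I'|\,\mathrm{Id}\|\prec(nk)^{1/2}$ in operator norm.*

(ii) *The entries of $\xi=\langle\boldsymbol\varepsilon_te_t\rangle$ have mean zero and variance at most $\sigma^2/W$, and $E|\xi|_4^4\le C(k/n)^2$.*

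(iii) *For $j\ge1$, $E(g_t(k)\varepsilon_{t-j}\mid\mathcal F_{t-j-1})$ is nonrandom, and $\operatorname{var}\langle g_t(k)\varepsilon_{t-j}\rangle\le Cb_k/n$.*

PROOF. Two applications of Burkholder's inequality show that, for nonrandom $|c_{tj}|\le1$ and $O(n)$ values of $t$,

$$\Big\|\sum_t\sum_{j=1}^kc_{tj}\varepsilon_t\varepsilon_{t-j}\Big\|_q\le C_q(nk)^{1/2}.\tag{B.1}$$

This and (H.1) give (ii).

For (i), let $I'=[t_1,t_2]$. Put $\tilde\varepsilon_u=\varepsilon_u$ for $t_1-k\le u<t_2$ and $\tilde\varepsilon_u=0$ otherwise, and let $c_j=\sum_u\tilde\varepsilon_u\tilde\varepsilon_{u-j}$. For $|\mathbf y|=1$,

$$\sum_{t\in\mathbb Z}\Big(\sum_jy_j\tilde\varepsilon_{t-j}\Big)^2=\int\Big|\sum_jy_je^{\mathrm ij\theta}\Big|^2\sum_{|j|<k}c_je^{\mathrm ij\theta}\,\frac{d\theta}{2\pi}.$$

By (B.1), the last sum is $|I'|+O_\prec((nk)^{1/2})$ for each $\theta$. This holds uniformly in $\theta$, since a trigonometric polynomial of degree $k$ is controlled by its values on a grid of $O(k)$ points. The terms with $t\notin I'$ involve only the first or the last $k$ of the retained $\varepsilon_u$. Their sum is bounded by the squared suprema of the Fourier transforms of these two segments, which are $\prec k$.

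For (iii), write $g_t(k)=\sum_{i=1}^j\psi_i\varepsilon_{t-i}+g_t^-$, with $g_t^-\in\mathcal H_{t-j-1}$. The conditional expectation is then $\psi_j$. Both $g_t^-\varepsilon_{t-j}$ and $\psi_j(\varepsilon_{t-j}^2-1)$ are martingale differences in $t$. By (H.1), the products $\varepsilon_{t-i}\varepsilon_{t-j}$, $i<j$, are orthonormal as $(t,i)$ varies. The variance bound follows from $\sum\psi_i^2+E(g_t^-)^2=b_k$. □

LEMMA B.2. *If $\beta k\ge2l+2$, there is a measurable map $\mathbf y\mapsto\mathbf y^\flat$ of $\mathbb R^k$ into itself such that the last $l$ entries of $\mathbf y^\flat$ vanish and*

$$|\mathbf y^\flat|\le|\mathbf y|,\qquad|\mathbf y^\flat|_\infty\le\beta^{-2}|\mathbf y|_4,\qquad|\mathbf y-\mathbf y^\flat|\le\beta|\mathbf y|_4+\Big(\sum_{j\text{ edge}}y_j^2\Big)^{1/2}.$$

PROOF. Replace $\sum y_je^{\mathrm ij\theta}$ by zero where its modulus exceeds $|\mathbf y|_4/\beta$. This changes it by at most $\beta|\mathbf y|_4$ in $L^2$ and keeps its Fourier coefficients real. Multiply these coefficients by the trapezoid

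$$\nu^{-1}1_{[1,k-l-\nu+1]}*1_{[0,\nu-1]},\qquad\nu=\lceil\beta k/2\rceil.$$

The trapezoid takes values in $[0,1]$, is supported in $[1,k-l]$, and equals 1 off the edge indices. By the Cauchy–Schwarz inequality, its Fourier transform has $L^1$ norm at most $(k/\nu)^{1/2}\le1/\beta$. □

PROOF OF THEOREM 1. Let $\lambda$ be small and put $\eta=\beta^3$. Since $\varepsilon_t\in\mathcal H_t$, we can choose $\alpha$ so that $\delta_t=r_t-\varepsilon_t$ has $\|\delta_t\|_2\le\eta$. Then $|\alpha_0\sigma-1|=|E\delta_t\varepsilon_t|\le\eta$. Put $\boldsymbol\delta_t(k)=\mathbf z_t(k)-\boldsymbol\varepsilon_t(k)$, and choose $k_0$ such that

$$\beta k_0\ge2l+2,\qquad b_{k_0}\le\lambda,\qquad E|\boldsymbol\delta_t(k)|^2\le2\eta^2k\quad(k\ge k_0).$$

Write $L=L_n(\mathbf k)$ and let $n$ be large. By (2.2), $k_i/n+b_{k_i}\le CL$.

If the last $l$ entries of $\mathbf c$ vanish, then $\mathbf c'\boldsymbol\delta_t=\sum_jc_j\delta_{t-j}$. Parseval's identity then gives

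$$\langle(\mathbf c'\boldsymbol\delta_t)^2\rangle\le|\mathbf c|_\infty^2\hat\eta^2,\qquad\hat\eta^2=W^{-1}\sum_{t=1-K}^N\delta_t^2,\qquad\|\hat\eta\|_4\le C\eta.\tag{B.2}$$

The analogous bound holds for averages over $I$. For nonrandom $\mathbf c$ of this kind, $\|\mathbf c'\boldsymbol\delta_t\|_2\le|\mathbf c|_\infty\eta$.

*Step 1: the subspace $\mathcal G$ is large.* The sequence $w_t$ is the average of the indicators of $[u,N]$, $1\le u\le s$. By (2.4), the concavity of $\det^{1/k}$ and Lemma B.1(i), the event

$$\Omega_0=\{\log\det R_i\ge-3\eta k_i\text{ for all }i,\ \ \langle\boldsymbol\varepsilon_t(K)\boldsymbol\varepsilon_t'(K)\rangle\le(1+\eta)\mathrm{Id}\}\in\mathcal F_N$$

holds w.o.p. Write $E_0X=E(X1_{\Omega_0})$. Since $E\operatorname{tr}R_i\le(1+4\eta)k_i$,

$$E_0(\operatorname{tr}R_i-k_i-\log\det R_i)\le C\eta k_i.\tag{B.3}$$

The function $u-1-\log u$ is nonnegative, and it exceeds $\beta^2/4$ outside $[1-\beta,1+\beta]$. Counting exceptional eigenvalues and edge indices, we obtain

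$$E_0\operatorname{codim}\mathcal G\le C(\eta\beta^{-2}+\beta)K\le C\beta K.\tag{B.4}$$

*Step 2: a sequential inequality.* The inequality of Ball, Carlen and Lieb [3] states that $\|f+g\|^2+\|f-g\|^2\ge2\|f\|^2+2(q-1)\|g\|^2$ in $L^q$, $1<q\le2$. By the Hahn–Banach theorem, $|p|_*$ is the least $L^{4/3}$ norm of a function representing $\mathbf y\mapsto p'\mathbf y$ on $\mathcal G$. Taking optimal representatives of $a+p$ and $a-p$, we get

$$|a+p|_*^2+|a-p|_*^2\ge2|a|_*^2+\tfrac23|p|_*^2.$$

Let $Q_t(a)=\Psi(a)+\sum_{u\in I,u\le t}(x_u-a'\mathbf z_u)^2$ and

$$\mathcal N_t^2(p)=\lambda Wp'Rp+\sum_{u\in I,u\le t}(p'\mathbf z_u)^2+\frac W{3\lambda}|p|_*^2,\qquad\ell_t=\sup_{p\ne0}\frac{(p'\mathbf z_t)^2}{\mathcal N_t^2(p)}\le h_t^I.$$

The nonnegative function $\varphi(p)=Q_{t-1}(a_t+p)-Q_{t-1}(a_t)$ satisfies $\varphi(p)\ge2\varphi(p/2)+\mathcal N_{t-1}^2(p)/2$. Iteration gives $\varphi(p)\ge\mathcal N_{t-1}^2(p)$. With $\rho_t=x_t-a_t'\mathbf z_t$, it follows that

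$$\min Q_t-\min Q_{t-1}\ge\inf_p\{\mathcal N_t^2(p)-2\rho_tp'\mathbf z_t+\rho_t^2\}\ge(1-\ell_t)\rho_t^2.$$

Sum over $t\in I$ and apply (H.1), noting that $\ell_t$ is $\mathcal F_{t-1}$-measurable. For every $\mathcal F_N$-measurable $a^\circ$,

$$\sum_{t\in I}E_0(1-\ell_t)(m_t-a_t'\mathbf z_t)^2\le\sum_{t\in I}E(m_t-a^{\circ\prime}\mathbf z_t)^2+E_0\Psi(a^\circ)+\sigma^2\sum_{t\in I}E_0\ell_t.\tag{B.5}$$

The next three steps bound the terms on the right.

*Step 3: the first term.* Define $\bar a_i$ by $m_t-\bar a_i'\mathbf z_t(k_i)=g_t(k_i)$, and put

$$\xi_i=\langle\boldsymbol\varepsilon_t(k_i)e_t\rangle,\qquad a^\circ=\frac1J\sum_iT_i'(\bar a_i+\xi_i^\flat).$$

Lemmas B.1(ii) and B.2 give

$$E|\xi_i-\xi_i^\flat|^2\le C\beta L,\qquad\big\||\xi_i^\flat|_\infty\big\|_4^2\le C\beta^{-4}L.\tag{B.6}$$

Now

$$m_t-a^{\circ\prime}\mathbf z_t=\frac1J\sum_i\{g_t(k_i)-\xi_i'\boldsymbol\varepsilon_t\}+\frac1J\sum_i(\xi_i-\xi_i^\flat)'\boldsymbol\varepsilon_t-\frac1J\sum_i\xi_i^{\flat\prime}\boldsymbol\delta_t.$$

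For $t\in I$ we have $t-K>N$, so $E(\boldsymbol\varepsilon_t\boldsymbol\varepsilon_t'\mid\mathcal F_N)=\mathrm{Id}$. By Lemma B.1(iii) and $E\xi_{i'}=0$, every $g_t(k_i)$ is orthogonal to every $\xi_{i'}'\boldsymbol\varepsilon_t$. The first average therefore has second moment at most $(n/W)L$. The second has second moment at most $C\beta L$. The second moment of the third, averaged over $I$, is at most $C\beta^{-4}\eta^2L$. Consequently,

$$\frac1s\sum_{t\in I}E(m_t-a^{\circ\prime}\mathbf z_t)^2\le\Big(\frac nW+C\lambda\Big)L.\tag{B.7}$$

*Step 4: the penalty.* We have $\hat a-a^\circ=J^{-1}\sum_iT_i'p_i$, where

$$p_i=R_i^{-1}(\chi_i+\zeta_i)-\xi_i^\flat,\qquad\chi_i=\langle\mathbf z_t(k_i)e_t\rangle,\qquad\zeta_i=\langle\mathbf z_t(k_i)g_t(k_i)\rangle.$$

Fix $i$, and write $k=k_i$ and $g_t=g_t(k)$.

The quantity $W\chi_i'R_i^{-1}\chi_i$ is the explained sum of squares in the weighted regression of $e_t$ on $\mathbf x_t(k)$. Apply the first formula in (A.1) to this regression. It shows that the explained sum has expectation at most $\sigma^2\sum_tw_tEh_t^w$, where $h_t^w$ is the leverage of row $t$ among the first $t$ weighted rows. Since $w_u\ge w_t/2$ for $u>t/2$, stationarity gives $Eh_t^w\le2Eh_{\lceil t/2\rceil}(k)$. By (2.4), this is at most $Ck/t$ for $t\ge2n^{(1+\gamma)/2}$. For smaller $t$ it is at most $n^\kappa k/t$, by (2.3) and the monotonicity of $Eh_T$. Since $w_t\le t/s$, we get $E_0\chi_i'R_i^{-1}\chi_i\le Ck/n$.

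Also $\zeta_i'R_i^{-1}\zeta_i\le\langle g_t^2\rangle$, and on $\Omega_0$ we have $\xi_i^{\flat\prime}R_i\xi_i^\flat\le4|\xi_i|^2+2|\xi_i^\flat|_\infty^2\hat\eta^2$. As $T_iRT_i'=R_i$, it follows that

$$E_0(\hat a-a^\circ)'R(\hat a-a^\circ)\le CL.\tag{B.8}$$

We turn to the seminorm. For $\mathbf y\in\mathcal G$, the vector $T_i\mathbf y$ consists of the first $k_i-l$ entries of $\mathbf y$, followed by zeros. By M. Riesz's theorem, Fourier partial sums are uniformly bounded on $L^4$, so $|T_i\mathbf y|_4\le C|\mathbf y|_4$. It thus suffices to bound $p_i'\mathbf y$ uniformly over $\mathbf y\in\mathcal G_i$ with $|\mathbf y|_4\le1$.

For such $\mathbf y$ we have $|\mathbf y|\le1$ and $|R_i^{-1}\mathbf y-\mathbf y|\le2\beta$. Put $\mathbf v=R_i^{-1}\mathbf y-\mathbf y^\flat$. Then

$$|p_i'\mathbf y|\le|\chi_i-\xi_i^\flat|+2\beta|\chi_i|+|\zeta_i'\mathbf v|+|\zeta_i'\mathbf y^\flat|.\tag{B.9}$$

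Since $E|\chi_i-\xi_i|^2=E|\langle\boldsymbol\delta_te_t\rangle|^2\le C\eta^2L$, the first two terms have second moments at most $C\beta L$.

For the third term, (B.2) gives, on $\Omega_0$,

$$\mathbf y^{\flat\prime}R_i\mathbf y^\flat\le\{(1+\eta)^{1/2}|\mathbf y^\flat|+\beta^{-2}\hat\eta\}^2\le|\mathbf y^\flat|^2+3\beta+2\beta^{-5}\hat\eta^2.$$

Hence

$$\mathbf v'R_i\mathbf v=\mathbf y'R_i^{-1}\mathbf y-2\mathbf y'\mathbf y^\flat+\mathbf y^{\flat\prime}R_i\mathbf y^\flat\le|\mathbf y-\mathbf y^\flat|^2+5\beta+2\beta^{-5}\hat\eta^2.$$

Here $|\mathbf y-\mathbf y^\flat|\le\beta$, so $|\zeta_i'\mathbf v|^2\le\langle g_t^2\rangle(6\beta+2\beta^{-5}\hat\eta^2)$. By (H.2) and the Cauchy–Schwarz inequality, this bound has expectation at most $C\beta b_k$.

For the fourth term, the orthogonality $Eg_t\mathbf z_t(k)=0$ gives

$$\zeta_i'\mathbf y^\flat=\langle g_t\,\mathbf y^{\flat\prime}\boldsymbol\delta_t\rangle-\mathbf y^{\flat\prime}E(g_t\boldsymbol\delta_t)+\mathbf y^{\flat\prime}\{\langle g_t\boldsymbol\varepsilon_t\rangle-E(g_t\boldsymbol\varepsilon_t)\}.$$

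Its absolute value is at most

$$\beta^{-2}\hat\eta\langle g_t^2\rangle^{1/2}+\beta^{-2}\eta b_k^{1/2}+|\langle g_t\boldsymbol\varepsilon_t\rangle-E(g_t\boldsymbol\varepsilon_t)|.$$

By Lemma B.1(iii), this has second moment at most $C(\beta^2+k/n)b_k$.

None of these bounds involves $\mathbf y$. Thus $E_0|\hat a-a^\circ|_*^2\le C\beta L$, and with (B.8),

$$E_0\Psi(a^\circ)\le C(\lambda+\beta/\lambda)nL\le C\lambda sL.\tag{B.10}$$

*Step 5: the leverages.* Let $P$ be the orthogonal projection on $\mathcal G$, and put

$$\mathbf u_t=\mathbf z_t-P\boldsymbol\varepsilon_t=\boldsymbol\delta_t+(\mathrm{Id}-P)\boldsymbol\varepsilon_t,\qquad U_t=WR+\sum_{t'\in I,\,t'\le t}\mathbf u_{t'}\mathbf u_{t'}'.$$

By Lemma B.1(i), $\sum_{t\in I}\boldsymbol\varepsilon_t\boldsymbol\varepsilon_t'\le2s\,\mathrm{Id}$ w.o.p. We work on this event; its complement is negligible because $\ell_t\le1$. Since $P\le2R$ and $4s\le W$,

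$$p'U_tp\le3Wp'Rp+2\sum_{u\in I,u\le t}(p'\mathbf z_u)^2\le3\lambda^{-1}\mathcal N_t^2(p).$$

Together with $|p'P\boldsymbol\varepsilon_t|\le|p|_*|P\boldsymbol\varepsilon_t|_4$, this yields

$$\ell_t\le\frac{6\lambda}W|P\boldsymbol\varepsilon_t|_4^2+\frac6\lambda\mathbf u_t'U_t^{-1}\mathbf u_t.\tag{B.11}$$

At a fixed frequency, the Fourier transform of $P\boldsymbol\varepsilon_t$ is $\sum_jc_j\varepsilon_{t-j}$. The coefficients $c_j$ are $\mathcal F_N$-measurable, do not depend on $t$, and satisfy $\sum|c_j|^2\le K$. By Burkholder's inequality,

$$\sum_{t\in I}E_0\Big|\sum_jc_j\varepsilon_{t-j}\Big|^4\le CK\,E_0\sum_j|c_j|^2\sum_{t\in I}\varepsilon_{t-j}^4\le CK^2s.$$

Hence $\sum_{t\in I}E_0|P\boldsymbol\varepsilon_t|_4^2\le CKs$.

For the second term of (B.11), telescope the determinants and use $\log\det\le\operatorname{tr}-K$:

$$\sum_{t\in I}\mathbf u_t'U_t^{-1}\mathbf u_t\le\log\frac{\det U_{\max I}}{\det(WR)}\le\operatorname{tr}R-K-\log\det R+\frac2W\sum_{t\in I}|\boldsymbol\delta_t|^2+\operatorname{codim}\mathcal G.$$

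By (B.3) and (B.4), the right side has $E_0$-expectation at most $C\beta K$. Therefore

$$\sum_{t\in I}E_0\ell_t\le C\lambda K\le C\lambda sL.\tag{B.12}$$

*Step 6: conclusion.* For $t\in I_0$, stationarity, (2.5) and Markov's inequality give $\Pr(h_t^I>1/J)\le C(b_K^4+n^{-4})$. Thus $E(m_t^2;\,h_t^I>1/J)\le C(b_K^2+n^{-2})\le C\lambda L$. The events $\Omega_0^c$ and $\{|m_t|>n\}$ are negligible, since $|f_t|\le n$. As $\ell_t\le h_t^I$,

$$E(m_t-f_t)^2\le(1-1/J)^{-1}E_0(1-\ell_t)(m_t-a_t'\mathbf z_t)^2+C\lambda L.$$

By convexity and stationarity, $\mathcal R(F_{\vartheta,\mathbf k})$ is at most the average of the left side over $I_0$. Now (B.5), (B.7), (B.10) and (B.12) give

$$\mathcal R(F_{\vartheta,\mathbf k})\le\{(1-1/J)^{-2}(1-4/J)^{-1}+C\lambda\}L\le(1+15/J+C\lambda)L.$$

Choosing $\lambda$ with $C\lambda\le5/J$ proves (3.2). □

## APPENDIX C: PROOF OF THEOREM 2

LEMMA C.1. *Suppose that the rules $F_j$ are bounded by $2n$, and that at each time $t$ they all lie in an interval of length $H$ which contains $m_t$ w.o.p. Let $S\le n$ and*

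$$\mu(8\sigma^2+18H^2)\le1,\qquad\mu H(2n^{1/100}+3H)\le1.$$

*Then the mixture $G$ in* (4.1) *satisfies, for every $j$,*

$$\mathcal R(G)\le\mathcal R(F_j)+\frac{\log(1/p_j)}{\mu S}+O(n^{-3}).$$

PROOF. For $1\le t\le S$, let $F_{jt}$ be the forecast of $x_t$ made by $F_j$, and put

$$Z_t=\sum_jp_j\exp\Big\{-\mu\sum_{u=1}^t(x_u-F_{ju})^2\Big\}.$$

Let $p_{jt}$ be the normalized terms of $Z_{t-1}$. Define $\bar F_t=\sum_jp_{jt}F_{jt}$, $\Delta_{jt}=F_{jt}-\bar F_t$ and $v_t=\sum_jp_{jt}\Delta_{jt}^2$. Then

$$\frac{Z_t}{Z_{t-1}}=e^{-\mu(x_t-\bar F_t)^2}\sum_jp_{jt}e^{y_{jt}},\qquad y_{jt}=\mu\Delta_{jt}\{2(x_t-\bar F_t)-\Delta_{jt}\}.$$

W.o.p., $|y_{jt}|\le\mu|\Delta_{jt}|(2|e_t|+3H)\le1$ for all $j$ and $t$. Use $e^y\le1+y+y^2$ for $|y|\le1$, and bound $Z_S$ below by its $j$th term. This gives

$$\sum_t(x_t-\bar F_t)^2\le\sum_t(x_t-F_{jt})^2+\frac{\log(1/p_j)}\mu+\sum_tv_t\{\mu(8e_t^2+18H^2)-1\}.$$

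The last sum has nonpositive expectation by (H.1). The exceptional event contributes $O(n^{-3})$. By convexity and stationarity, $\mathcal R(G)\le S^{-1}\sum_tE(\bar F_t-m_t)^2$, and the lemma follows. □

PROOF OF THEOREM 2. Choose $J\ge10$ with $(1+21/J)(1+2/J)^2\le1+\epsilon$, and take $\vartheta$ and $k_0$ from Theorem 1. It is enough to consider large $n$.

Let $\omega$ attain $M_n^*(\gamma)$. Round each $\omega_j$ to a multiple of $1/J$, downward if $\omega_j\le1/2$ and upward otherwise. This preserves monotonicity and multiplies (2.1) by at most $(1+2/J)^2$. Then set $\omega_j=1$ for $j\le k_0$. The result corresponds to equal weights on orders $k_0\le k_1\le\cdots\le k_J=K\le n^\gamma$, with

$$L:=L_n(\mathbf k)\le(1+2/J)^2M_n^*(\gamma)+k_0\sigma^2/n.$$

Write $F=F_{\vartheta,\mathbf k}$. By Theorem 1, (4.2) will follow from

$$\mathcal R(G_{i_n+1})\le\mathcal R(F)+L/J+C/n.\tag{C.1}$$

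Note that $\log\{1/p(\vartheta,\mathbf k)\}\le C+2J\log(K+1)$ and $K\le CnL$. Also, clipping to one of our intervals increases a risk by at most $O(n^{-3})$ whenever that interval contains $m_t$ w.o.p.

Lemma C.1 always applies to the last stage, with $H=2n^{1/100}$ and a window of at least $n/(8\log n)$. It gives

$$\mathcal R(G_{i_n+1})\le\min\{\mathcal R(F)+n^{1/30-1},\ \mathcal R(G_{i_n})+1/n\}.\tag{C.2}$$

This proves (C.1) when $nL\ge n^{1/20}$.

Suppose now that $nL<n^{1/20}$, and put $k=\lceil n^{1/10}\rceil$ and $T=\lfloor n/4\rfloor+1$. Then $K\le k$ and $b_k\le k/n$. So (2.5) gives $h_T(k)\prec(k/n)^{1/2}$. Let $\hat x_T$ be the least squares forecast of order $k$ from rows $1,\ldots,T-1$. By the Cauchy–Schwarz inequality, (2.3) and (A.4),

$$\{\hat x_T-m_T+g_T(k)\}^2\le\frac{h_T}{1-h_T}\Big\{\sum_{t<T}(e_t+g_t(k))^2-V_{T-1}(k)\Big\}\prec k^{3/2}n^{-1/2}.$$

Since also $g_T^2(k)\prec k/n$, the forecast $G_0$ is within $n^{-1/10}$ of the conditional mean w.o.p.

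Fix $i_0$ with $2^{i_0}\ge\max(2J,8\sigma^2+1)$. Lemma C.1, with $H=2n^{-1/10}$, then applies to all stages $i_0\le i\le i_n$. It gives

$$\mathcal R(G_{i_0})\le\mathcal R(F)+\frac{C\{1+\log(K+1)\}}n,\qquad\mathcal R(G_i)\le\mathcal R(G_{i-1})+\frac{8\cdot2^{-i}}n+O(n^{-3}).$$

Because $K\le CnL$, the first remainder is at most $L/J+C/n$. Summing over $i$ and using (C.2) proves (C.1), and hence (4.2).

Finally, the $j$th term of (2.1) is at least $\frac14\min(\sigma^2/n,\,b_{j-1}-b_j)$. In the infinite-order case, infinitely many of the differences $b_{j-1}-b_j$ are positive. So $nM_n^*(\gamma)\to\infty$, which gives (4.3). □

## APPENDIX D: PROOFS OF THEOREMS 3 AND 4

Finite autoregressions are dense in $\Theta$, and those of order at most $l$ form a closed nowhere dense set. So infinite order is generic. Symbols introduced in this appendix are local to it.

PROOF OF THEOREM 3. By Fatou's lemma, the MSPE of $F_n$ is lower semicontinuous in $\phi$. Hence the set of $\phi$ such that

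$$E(x_{n+1}-F_n)^2-1>(1-1/j)L_n^*(\gamma)\quad\text{for some }n\ge j$$

is open. It suffices to prove that it is dense for each $j$.

Fix a stationary AR($l$) coefficient vector $a_0$. Give the coefficient vector $a$ a prior density $\varpi$ that is the square of a smooth function supported near $a_0$. Let $\Gamma_a$ be the covariance matrix of $\mathbf x=\mathbf x_{n+1}(l)$, and put $\Gamma=\Gamma_{a_0}$. Let $\mathbf s$ be the gradient in $a$ of the logarithm of the joint density of $(a,x_1,\ldots,x_n)$. As in the van Trees inequality [7], integration by parts gives

$$E\{(F_n-a'\mathbf x)\,\mathbf x'\Gamma^{-1}\mathbf s\}=E\,\mathbf x'\Gamma^{-1}\mathbf x=\int\operatorname{tr}(\Gamma^{-1}\Gamma_a)\,\varpi(a)\,da,$$

unless the Bayes risk is infinite, in which case there is nothing to prove.

Apart from the scores of the prior and of the first $l$ observations, $\mathbf s$ equals $\sum_{l<t\le n}\mathbf x_t(l)e_t$. Drop the last $\lfloor n^{1/2}\rfloor$ terms of this sum, and replace $\mathbf x$ by its part generated by the last $\lfloor n^{1/2}\rfloor$ innovations. Both changes are negligible, and they make the two factors independent given $a$. Thus

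$$n^{-1}E(\mathbf x'\Gamma^{-1}\mathbf s)^2\to\int\operatorname{tr}\{(\Gamma^{-1}\Gamma_a)^2\}\,\varpi(a)\,da.$$

Both integrals approach $l$ as the support of $\varpi$ shrinks. By the Cauchy–Schwarz inequality, the excess Bayes risk then exceeds $(1-1/j)l/n$ for all large $n$. Since $L_n^*(\gamma)\le l/n$ on the support of $\varpi$, density follows. □

PROOF OF THEOREM 4. The Wold coefficients $\psi_j=Ex_je_0$ are continuous in $\phi$, because $e_0$ is within $b_k^{1/2}$ in $L^2$ of the residual of order $k$. So the variance of the deterministic component, $Ex_0^2-\sum\psi_j^2$, is upper semicontinuous. It vanishes on a dense set, and hence generically.

Both $q_n(k)$ and $q_n(\hat k_n)$ are Gaussian expectations of nonnegative functions that are homogeneous of degree two. They are therefore continuous maps of $\Theta$ into $[0,\infty]$, and (5.1) defines an open set. It suffices to approximate any stationary AR($l$) process, $l\ge1$, by processes satisfying (5.1) at arbitrarily large $n$, with a fixed $c$. Let $A(z)$ be its AR polynomial, with $A(0)=1$, and let $B$ be the lag operator.

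*Step 1: the approximating processes.* Fix a small absolute constant $\kappa_0>0$. Let $K\to\infty$ through powers of two, and put

$$T=\lceil K^{5/3}\rceil,\qquad d=\Big\lceil\frac{2K^2}{5\kappa_0^2T}\Big\rceil,\qquad v=\frac{\kappa_0d}K.$$

Then $d\asymp T^{1/5}$, $v\asymp T^{-2/5}$ and $K/(Tv)\to5\kappa_0/2$. We consider $n=uT$ with $1.5\le u\le1.6$, for which $K_n=K$.

Let $\{Y_t\}$ and $\{Z_t\}$ be independent sequences of period $d$, with i.i.d. $N(0,1)$ values within a period. Let $\{\varepsilon_t\}$ be independent standard Gaussian white noise. Define a stationary Gaussian process by

$$A(B)x_t=r_t=\varepsilon_t+y_t,\qquad y_t=v^{1/2}\{Y_t\cos(t/T)+Z_t\sin(t/T)\}.$$

The process $\{y_t\}$ is a finite sum of harmonics, each recoverable from the past by averaging. So the innovations of $\{x_t\}$ are the $\varepsilon_t$. As $K\to\infty$, the autocovariances converge to those of the AR($l$) process. Hence so do each $\phi_j$ and $-\sum_j\log(1-\phi_j^2)=\log Ex_0^2$, which implies convergence in $\Theta$.

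*Step 2: residual sums of squares.* Sums over $t$ now run over $K<t\le n$. Put $N=n-K$ and $\Sigma_n=\sum\varepsilon_t^2$. Let $\tilde Y_m,\tilde Z_m$ be the unitary discrete Fourier coefficients of one period at $\theta_m=2\pi m/d$, $0\le m<d$, and set

$$X_m=\frac1u\int_0^u|\tilde Y_m\cos y+\tilde Z_m\sin y|^2\,dy.$$

For $0\le i,j\le2K$,

$$\frac1N\sum r_{t-i}r_{t-j}=\frac1N\sum\varepsilon_{t-i}\varepsilon_{t-j}+\frac vd\sum_mX_me^{\mathrm i\theta_m(j-i)}+O_\prec(T^{-7/10}).\tag{D.1}$$

Indeed, the mixed averages are conditionally Gaussian and are $O_\prec((v/T)^{1/2})$. In the average of $y_{t-i}y_{t-j}$, freezing the sine and cosine over each period and passing to the integral costs $O_\prec(vK/T)$.

Let $k\le2K$ be a multiple of $d$. The vectors $\mathbf f_m=(e^{-\mathrm i\theta_mj})_{j\le k}$ are orthogonal, with squared norm $k$. By (D.1) and Lemma B.1(i), the normalized Gram matrix and cross-product vector in the order-$k$ autoregression of $\{r_t\}$ are

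$$\mathrm{Id}+\frac vd\sum_mX_m\mathbf f_m\mathbf f_m^*+O_\prec(T^{-1/10}),\qquad\xi+\frac vd\sum_mX_m\mathbf f_m+O_\prec(T^{-2/5}).\tag{D.2}$$

Here $\xi=N^{-1}\sum\boldsymbol\varepsilon_t(k)\varepsilon_t$, and the errors are in operator and Euclidean norm, respectively.

The projection of $\xi$ on the span of the $\mathbf f_m$ has squared norm $\prec d/T$, by (B.1). The variables $N^{1/2}\xi_j$ are orthonormal, with joint fourth cumulants $O(1/N)$. So $N|\xi|^2$ has mean $k$ and variance $O(K)$, and by Gaussian hypercontractivity it equals $k+O_\prec(K^{1/2})$. The residual sum of squares $V^r(k)$ therefore satisfies, w.o.p.,

$$V^r(k)-\Sigma_n=\frac{Nv}d\sum_m\frac{X_m}{1+\kappa X_m}-k+o(Tv),\qquad\kappa=\frac{\kappa_0k}K.$$

Now $X_m=X_{d-m}$, and the $X_m$ with $0<m<d/2$ are i.i.d. copies of a variable $X$ satisfying

$$EX=1,\qquad G(u):=uEX^2=\frac{3u}2+\frac{\sin^2u}{2u}.$$

Put $H(u,\kappa)=uE\{X/(1+\kappa X)\}$. By the law of large numbers and monotonicity in $k$, w.o.p. and uniformly in $k\le K+d$,

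$$V^r(k)-\Sigma_n=Tv\{H(u,\kappa)-\tfrac52\kappa+o(1)\}.\tag{D.3}$$

Let $V(k)$ be the residual sum of squares for $\{x_t\}$. For $k\ge l$, clearly $V(k)\le V^r(k-l)$. For a lower bound, let $\psi$ be the Taylor polynomial of degree $d$ of $1/A$. W.o.p., for every polynomial $p$ of degree $k\le K$,

$$p(B)x_t=(p\psi)(B)r_t+O(|p|e^{-c'd}),\qquad\sum\{(p\psi)(B)r_t\}^2\ge c'N|p|^2,\tag{D.4}$$

for some $c'>0$. The second bound follows from (D.1), Lemma B.1(i) and the fact that $|\psi|$ is bounded below on the unit circle. Hence $V(k)\ge V^r(k+d)-o(1)$. So (D.3) holds for $V(k)$ when $l\le k\le K$, and it holds as a lower bound when $k<l$.

*Step 3: the selected order.* AIC minimizes $n\log\{V(k)/\Sigma_n\}+2k$. Denote the minimum by $\Lambda_n$. By Step 2, this criterion equals $Tv\{H(u,\kappa)+\frac52\kappa+o(1)\}$ for $k\ge l$, and is at least that for $k<l$.

We have $\partial_\kappa H=-G(u)+O(\kappa)$, and $G>2.55$ on $[1.5,1.6]$. For small $\kappa_0$, the limiting criterion is thus strictly decreasing on $[0,\kappa_0]$. So, w.o.p., $\hat k_n=(1-o(1))K$ and

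$$\Lambda_n=Tv\{u-\kappa_0G(u)+\tfrac52\kappa_0+O(\kappa_0^2)+o(1)\}.\tag{D.5}$$

Let $h$ be the leverage of row $n+1$ among rows $K+1,\ldots,n+1$, at order $\hat k_n$. The regressors span the first $k'$ lags of $\{r_t\}$, for some nonrandom multiple $k'=(1-o(1))K$ of $d$. Apply (D.2), and project the lag vector on the orthogonal complement of the $\mathbf f_m$. The white-noise part of the projection has a $\chi^2_{k'-d}$ squared norm, and the remaining part has squared norm $\prec Kv$. Consequently, w.o.p.,

$$h\ge(1-o(1))K/n.\tag{D.6}$$

*Step 4: the MSPE of AIC.* Put $V=V(\hat k_n)$ and $\Delta_n=m_{n+1}-\hat x_{n+1}(\hat k_n)$, so that $E\Delta_n^2=q_n(\hat k_n)-1$. Evaluate the criterion for sample size $n+1$ at the order $\hat k_n$. By (A.1) and $y-y^2\le\log(1+y)\le y$ for $y\ge0$,

$$\Lambda_{n+1}-\Lambda_n\le U_n:=\log\frac V{\Sigma_n}+(n+1)\Big\{\frac{(1-h)(\varepsilon_{n+1}+\Delta_n)^2}V-\frac{\varepsilon_{n+1}^2}{\Sigma_n}+\frac{\varepsilon_{n+1}^4}{\Sigma_n^2}\Big\}.$$

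It follows that

$$E(U_n\mid\mathcal F_n)\le\frac{n+1}V(\Delta_n^2-h)+\frac{V-\Sigma_n}{\Sigma_n}\Big(1-\frac{n+1}V\Big)+\frac{3(n+1)}{\Sigma_n^2}.$$

Let $\Omega_n\in\mathcal F_n$ be the event that (D.5) and (D.6) hold, $\Sigma_n=(1+o(1))n$ and $V-\Sigma_n=O(Tv)$. It holds w.o.p. On it,

$$E(U_n\mid\mathcal F_n)\le(1+o(1))\Delta_n^2-K/n+o(v),\qquad U_n\ge-C(1+\varepsilon_{n+1}^2).$$

Sum $U_n1_{\Omega_n}$ over $\lceil1.5T\rceil\le n<\lfloor1.6T\rfloor$. When all the $\Omega_n$ hold, this sum is at least the total increase of $\Lambda_n$. The lower bound on $U_n$ makes the complementary event negligible. Taking expectations and using (D.5), we obtain

$$\sum_n\{q_n(\hat k_n)-1\}\ge Tv\Big[0.1+\kappa_0\Big\{\frac52\log\frac{16}{15}-G(1.6)+G(1.5)\Big\}+O(\kappa_0^2)+o(1)\Big].$$

Here $\frac52\log\frac{16}{15}>0.16$ and $G(1.6)-G(1.5)<0.14$. The constant in $O(\kappa_0^2)$ is absolute, and the sum has $0.1T+O(1)$ terms. Hence, if $\kappa_0$ is small and $K$ is large, some $n$ in the range satisfies

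$$q_n(\hat k_n)-1\ge(1+\kappa_0/10)v.\tag{D.7}$$

*Step 5: comparison with order $l$.* Since $m_t=\{1-A(B)\}x_t+y_t$, we have $L_n(l)\le v+l/n=(1+o(1))v$. By (D.4), the normalized Gram matrix of order $l$ has a bounded inverse w.o.p. Also $|N^{-1}\sum\mathbf x_t(l)r_t|\prec v$. Thus

$$\hat x_{n+1}(l)-m_{n+1}=-y_{n+1}+O_\prec(v).$$

The exceptional event is negligible provided that $E\hat x_{n+1}^4(l)$ grows at most polynomially in $T$. To verify this, apply (A.2) with $l$ blocks of a fixed large length $\nu$. The Gram determinant is at least the product over $j<l$ of the block maxima of $\rho_t^2(j)$. Each $\rho_t(j)$ is conditionally Gaussian with variance 1, so each maximum is below $\epsilon^2$ with probability at most $\epsilon^\nu$. The determinant therefore has bounded negative moments of any fixed order. Since $\lambda_{\min}\ge\det/\operatorname{tr}^{\,l-1}$, the polynomial bound follows.

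Hence $q_n(l)-1=(1+o(1))v$. Together with (D.7), this proves (5.1) with $c=\kappa_0/20$. □
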